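\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}

\title[Supersingular cubics and primitive automorphisms]{Supersingular cubics and primitive automorphisms of rational varieties}
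\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the supersingular elliptic curve in characteristic $2$.
For every $n\geqslant 4$ we construct a $\GL_n(\ZZ)$-equivariant projective resolution of the wild quotient $E^n/\Aut(E)$, and we prove that it is rational if and only if $n\leqslant 8$.
In particular we obtain a smooth projective rational sevenfold with a primitive automorphism of positive entropy.
This settles the seven-dimensional case of a problem of Oguiso in characteristic $2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Projective space has many birational self-maps with complicated dynamics.
It is much harder to find such maps that become automorphisms of a smooth projective model, and harder still if they are not allowed to come from a lower dimension.
In this paper we construct such automorphisms in dimensions up to eight.
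They come from configurations of points on a plane cubic in characteristic $2$.

\subsection{Primitive automorphisms of rational varieties}
Let $X$ be a smooth projective variety over an algebraically closed field and let $f\in\Aut(X)$.
We say that $f$ has \emph{positive entropy} if $f^*$ has an eigenvalue of absolute value greater than $1$ on the real N\'eron--Severi space $N^1(X)$.
Over $\CC$ this is equivalent to positivity of the topological entropy.
Following \cite{Zh09}, we call $f$ \emph{imprimitive} if there are dominant rational maps $\pi\colon X\dashrightarrow B$ and $g\colon B\dashrightarrow B$ with
\[
0<\dim B<\dim X,\qquad \pi\circ f=g\circ\pi .
\]
Otherwise $f$ is \emph{primitive}.

Oguiso posed the problem of constructing primitive automorphisms of positive entropy on rational varieties, \cite{Og14}, \cite{Og19}.
He works over $\CC$, but the problem makes sense over every algebraically closed field.

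\begin{question}\label{q:oguiso}
In which dimensions is there a smooth projective rational variety with a primitive automorphism of positive entropy?
\end{question}

There are many examples among surfaces, see for instance \cite{Mc07}.
The first threefold was found by Oguiso and Truong \cite{OT15}.
Oguiso \cite{Og19} obtained examples in every even dimension from Hilbert schemes of points on a rational surface.
He also used Pisot units to construct primitive \emph{birational} self-maps of $\PP^n$.
To our knowledge no example of dimension seven has been given over any field.

\subsection{Quotients of powers of an elliptic curve}
The threefold of \cite{OT15} belongs to a series that goes back to Ueno \cite{Ue75}.
Take an elliptic curve $E$ with origin $O$, and let a group $G\subset\Aut(E,O)$ act diagonally on $E^n$.
This action commutes with the action of $\GL_n(\ZZ)$, so $\GL_n(\ZZ)$ acts on $E^n/G$.
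One then has to decide whether the quotient is rational.

Over $\CC$ the group $G$ is cyclic of order at most $6$.
The threefold $E^3/\mu_6$ is rational by \cite{OT15}, and $E^3/\mu_4$ is rational by \cite{COT14}, \cite{CT15}.
The fourfold $E^4/\mu_6$ is unirational by \cite{COV15}.
If $n\geqslant |G|$, then $E^n/G$ has canonical singularities and Kodaira dimension $0$, see \cite{Ue75}, \cite{KL09}.
Thus in characteristic zero the series contains no rational variety of dimension six or more.

Wild quotients behave differently.
For example, Shioda \cite{Sh74} and Katsura \cite{Ka78} found that the Kummer surface of a supersingular abelian surface in characteristic $2$ is rational.
The largest automorphism group of an elliptic curve also occurs in characteristic $2$.
It has order $24$ and belongs to the supersingular curve.
The quotient now has a wild singular point, and no general resolution theorem is available for it.

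\begin{question}[Main question]\label{q:main}
Let $E$ be the supersingular elliptic curve in characteristic $2$.
For which $n$ is $E^n/\Aut(E,O)$ rational?
Does it have a smooth projective model on which $\GL_n(\ZZ)$ acts by automorphisms?
\end{question}

\subsection{Results}
From now on $k$ is an algebraically closed field of characteristic $2$, and
\[
E\colon\ y^2+y=x^3,\qquad G=\Aut(E,O),\qquad A=E^n,\qquad n\geqslant 4 .
\]
The first two theorems answer Question~\ref{q:main}.

\begin{theorem}\label{thm:resolution}
There are a smooth projective variety $X_n$ with an action of $\GL_n(\ZZ)$ and an equivariant birational morphism $X_n\to A/G$.
\end{theorem}

\begin{theorem}\label{thm:rational}
If $n\leqslant 8$, then $X_n$ is rational.
If $n\geqslant 9$, then $X_n$ has Kodaira dimension $0$ and is not rational.
\end{theorem}

They lead to the following answer to Question~\ref{q:oguiso}.

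\begin{theorem}\label{thm:dynamics}
For $4\leqslant n\leqslant 8$ the smooth projective rational variety $X_n$ has an automorphism all of whose nonzero powers are primitive and of positive entropy.
For $n=7$ there is a subgroup $\ZZ^6\subset\Aut(X_7)$ in which every element other than the identity is primitive and of positive entropy.
\end{theorem}

Our argument is confined to characteristic $2$.
It does not answer Question~\ref{q:oguiso} over $\CC$, and by Theorem~\ref{thm:rational} the same construction cannot go beyond dimension eight.

In Section~\ref{sec:rational} we prove rationality.
A general point of $A/G$ corresponds to a supersingular plane cubic with $n$ marked points.
In characteristic $2$ supersingularity is a \emph{linear} condition on a cubic, so up to eight of the points can be chosen freely in the plane.

In Section~\ref{sec:resolution} we construct $X_n$.
Near the wild point we use slopes of chords as coordinates.
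The group acts on them by affine transformations, and this allows us to compute the invariants by hand.

In Section~\ref{sec:forms} we use the same coordinates to compute a canonical divisor, which gives the obstruction for $n\geqslant 9$.
In Section~\ref{sec:dynamics} we prove Theorem~\ref{thm:dynamics}.

\section{Preliminaries}

In Section~\ref{sec:curve} we recall the automorphisms of $E$.
In Section~\ref{sec:slopes} we expand the slope of a chord near the origin.
In Section~\ref{sec:cones} we list the singularities that will appear, and in Section~\ref{sec:criterion} we give a criterion for recognising them.

\subsection{The supersingular curve}\label{sec:curve}
We refer to \cite[Appendix A]{Si09} for the facts in this subsection.
The group $G$ consists of the $24$ maps
\begin{equation}\label{eq:G}
(x,y)\longmapsto(ux+a,\ y+ua^2x+b),\qquad u^3=1,\quad a^4=a,\quad b^2+b=a^3 .
\end{equation}
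We denote by $Q$ the normal subgroup $\{u=1\}$ of order $8$.
The form $dx$ is a nowhere vanishing regular form on $E$, and the map \eqref{eq:G} multiplies it by $u$.

The function $t=x/y$ is a local parameter at $O$, and $t^2x$ is regular at $O$ with value $1$.
The map \eqref{eq:G} multiplies $t$ by a local unit whose value at $O$ is $u$.

The only involution in $G$ is $-1\colon(x,y)\mapsto(x,y+1)$, and its only fixed point is $O$.
This has two consequences.
First, the group scheme $E[2]$ is supported at $O$, where it is defined by $t^4=0$.
Second, the stabiliser of a nonzero point of $A$ has order $1$ or $3$.
In the latter case a generator acts on the tangent space by a primitive cube root of unity.

Let $K\supset k$ be a field.
Every supersingular elliptic curve over $K$ has an equation $y^2+a_3y=x^3+a_4x+a_6$ with $a_3\neq0$.
To bring it to the form $y^2+y=x^3$ one extracts a cube root of $a_3$ and solves equations of the shapes $s^4+a_3s=c$ and $s^2+a_3s=c$.
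All of these are separable.
So the curve becomes isomorphic to $E$ over a separable closure of $K$.

\subsection{Slopes of chords}\label{sec:slopes}
Let $P=(x,y)$ and $P'=(x',y')$ be independent variable points of $E$, and put $P''=-P-P'$.
Write $t,t',t''$ for the values of the local parameter at these points.
The slope
\[
M=\frac{y+y'}{x+x'}
\]
is a rational function on $E^2$.

\begin{lemma}\label{lem:slope}
There is a unit $\epsilon\in\OO_{E^2,(O,O)}$ with value $1$ at $(O,O)$ such that
\[
M=\epsilon\Bigl(\frac1t+\frac1{t'}+\frac1{t''}\Bigr).
\]
\end{lemma}

\begin{proof}
Write the chord as $y=Mx+\nu$, where $\nu=(xy'+x'y)/(x+x')$.
In the coordinates $T=x/y$ and $w=1/y$ the curve is $w+w^2=T^3$ and the chord is $w=(1+MT)/\nu$.
Hence $t,t',t''$ are the roots of
\[
T^3+(M/\nu)^2\,T^2+(M/\nu)\,T+\nu^{-1}+\nu^{-2}.
\]
The last two coefficients give the formula with $\epsilon=1+\nu^{-1}$.

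The equation $\nu^{-2}+\nu^{-1}=tt't''$ shows that $\nu^{-1}$ is integral over the local ring at $(O,O)$.
So it is regular there.
The function $\nu$ has a pole along the divisor $P=O$, so $\nu^{-1}$ vanishes at $(O,O)$.
\end{proof}

\subsection{Veronese cones}\label{sec:cones}
For $r,d\geqslant2$ let $V_{r,d}$ be the spectrum of the subring of $k[w_1,\dots,w_r]$ generated by the monomials of degree $d$.
This variety is normal and $\QQ$-factorial, and its only singular point is the vertex.
The blow-up of the vertex is the total space of $\OO_{\PP^{r-1}}(-d)$, so it is smooth.
By adjunction the exceptional divisor has discrepancy $r/d-1$.
These statements hold in every characteristic.

\subsection{A local criterion}\label{sec:criterion}

\begin{lemma}\label{lem:criterion}
Let a finite group $\Gamma$ act on a normal quasi-projective variety $Z$, and let $p\in Z$ be a fixed closed point.
Let $F\subset k(Z)$ be a $\Gamma$-stable subfield and let $S\subset\OO_{Z,p}$ be a finitely generated $k$-subalgebra.
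Assume that:
\begin{enumerate}
\item there is a variety $Z_0$ with function field $F$ such that $Z\dashrightarrow Z_0$ is defined and \'etale at $p$;
\item $S$ is normal with fraction field $F^\Gamma$;
\item $p$ is an isolated point of its fibre over $\Spec S$.
\end{enumerate}
Then $Z/\Gamma\dashrightarrow\Spec S$ induces an isomorphism of the completed local rings at the images of $p$.
\end{lemma}

\begin{proof}
Put $R=\OO_{Z,p}$, and let $R_0$ be the local ring of $Z_0$ at the image of $p$.
The extension $R_0\subset R$ is faithfully flat, so $R_0=R\cap F$.
In particular $R_0$ is $\Gamma$-stable.
By (1) we have $\widehat{R_0}=\widehat R$.
Taking invariants commutes with flat base change, so $R_0^\Gamma$ and $R^\Gamma$ have the same completion.

The ring $R_0$ is the localisation of a $\Gamma$-stable finitely generated algebra at a $\Gamma$-stable maximal ideal.
Therefore $R_0^\Gamma$ is the local ring of a closed point on a variety with function field $F^\Gamma$.
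It contains $S$.
The map $\Spec R\to\Spec R_0^\Gamma$ is surjective, so by (3) the birational map $\Spec R_0^\Gamma\to\Spec S$ is quasi-finite at the closed point.
By Zariski's main theorem $R_0^\Gamma$ is a localisation of $S$.
\end{proof}

\section{When $n\leqslant 8$. Rationality from plane cubics}\label{sec:rational}

It is classical to describe a plane cubic with marked points by a point of a power of its Jacobian, see for example \cite{Me82}.
We combine this description with the following feature of characteristic $2$.

Let $W$ be the nine-dimensional space of cubic forms in $\xi_0,\xi_1,\xi_2$ in which the monomial $\xi_0\xi_1\xi_2$ does not occur.
It is spanned by the products $\ell^2\ell'$ of linear forms, so it is stable under $\GL_3(k)$.
In characteristic $p$ the Hasse invariant of a smooth plane cubic $f=0$ is the coefficient of $(\xi_0\xi_1\xi_2)^{p-1}$ in $f^{p-1}$, \cite[IV.4.21]{Ha77}.
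So for $p=2$ a smooth cubic is supersingular if and only if its equation lies in $W$.

For $4\leqslant n\leqslant8$ let $\mathcal P_n\subset\PP(W)\times(\PP^2)^n$ be the variety of tuples $(C;p_1,\dots,p_n)$ such that:
\begin{itemize}
\item $C$ is smooth and contains $p_1,\dots,p_n$;
\item $p_1,\dots,p_4$ is the standard projective frame;
\item $p_1,\dots,p_n$ impose independent conditions on $W$.
\end{itemize}

\begin{lemma}\label{lem:Pn}
The variety $\mathcal P_n$ is irreducible and rational of dimension $n$.
\end{lemma}

\begin{proof}
It is open in the projectivisation of a vector bundle of rank $9-n$ over an open subset of $(\PP^2)^{n-4}$, and $2(n-4)+(8-n)=n$.
So it is enough to show that it is not empty.

The Fermat cubic $C_0$ is smooth and its equation lies in $W$.
The restriction of $W$ to $C_0$ has dimension $8$.
Hence $n\leqslant8$ general points of $C_0$ impose independent conditions on $W$.
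The first four of them are in general position, and a projective transformation takes them to the standard frame.
\end{proof}

\begin{proposition}\label{prop:rational}
For $4\leqslant n\leqslant 8$ the quotient $A/G$ is birational to $\mathcal P_n$.
In particular it is rational.
\end{proposition}

\begin{proof}
To a point $(P_1,\dots,P_n)\in A$ we attach the line bundle $\OO_E(2O+P_n)$ of degree $3$ and the $n$ marked points
\[
P_1,\ \dots,\ P_{n-1},\ O .
\]
The line bundle embeds $E$ in a plane.
Let $A^\circ\subset A$ be the open subset where the first four marked points are in general position.
Over $A^\circ$ there is a unique choice of projective coordinates in which these four points form the standard frame.
This defines a morphism $A^\circ\to\PP(W)\times(\PP^2)^n$.
The subset $A^\circ$ is $G$-stable and the morphism is $G$-invariant, so we obtain
\[
\Phi\colon A^\circ/G\longrightarrow\PP(W)\times(\PP^2)^n .
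\]

To exclude inseparability we construct the inverse over the function field $K=k(\mathcal P_n)$.
Let $(C;p_1,\dots,p_n)$ be the generic tuple.
Then $(C,p_n)$ is a supersingular elliptic curve over $K$.
By Section~\ref{sec:curve} there is an isomorphism $\varphi\colon(C,p_n)\to(E,O)$ over a separable closure $K^s$.
Put $P_i=\varphi(p_i)$ for $i<n$, and define $P_n\in E(K^s)$ by
\[
\varphi^*\OO_E(2O+P_n)\cong\OO_C(1).
\]
We get a point of $A^\circ(K^s)$.
Every Galois conjugate of $\varphi$ has the form $g\circ\varphi$ with $g\in G$.
So the image of our point in $A^\circ/G$ is Galois invariant and is therefore a $K$-point.

We have constructed a rational map $\Psi\colon\mathcal P_n\dashrightarrow A^\circ/G$ such that $\Phi\circ\Psi$ is the inclusion of $\mathcal P_n$.
Hence $\Psi$ is birational onto its image.
Both varieties are irreducible of dimension $n$, so $\Psi$ is birational.
\end{proof}

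\begin{remark}
For $n=8$ the cubic is determined by the points: it is the unique supersingular member of the pencil through them.
Thus in characteristic $2$ the moduli space of eight ordered points in the plane is birational to a finite quotient of an abelian variety.
\end{remark}

\section{When $n$ is arbitrary. Resolution of the wild point}\label{sec:resolution}

We first blow up $A$ twice.
We then show that the quotient of the result has only the singularities of Section~\ref{sec:cones}.
Write $x_i,y_i,t_i$ for the functions $x,y,t$ on the $i$-th factor of $A$.
From now on $t$ means $t_1$.

\subsection{Two blow-ups}
Let $A_1\to A$ be the blow-up of the origin, with exceptional divisor $D_0\cong\PP^{n-1}$.
The group $\GL_n(\ZZ)$ acts on $D_0$ through $\GL_n(\FF_2)$.
On the chart where $t$ is a local equation of $D_0$ we use the coordinates
\[
t,\qquad s_i=t_i/t\quad(2\leqslant i\leqslant n).
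\]
We call it the \emph{first chart}.

A nonzero vector $v\in\FF_2^n$ defines a closed embedding $E[2]\to A$.
Let $I_v$ be the ideal of its image.
These ideals are $G$-stable, and $\GL_n(\ZZ)$ permutes them transitively.
For the first basis vector $e_1$ we have $I_{e_1}=(t^4,t_2,\dots,t_n)$.
Consequently
\[
I_v\OO_{A_1}=\OO_{A_1}(-D_0)\cdot J_v ,
\]
where the ideal $J_v$ is cosupported at the point $[v]\in D_0$, and $J_{e_1}=(t^3,s_2,\dots,s_n)$.

Let $A_2\to A_1$ be the blow-up of all the ideals $J_v$.
Denote by $D_v$ the reduced exceptional divisor over $[v]$, and keep the notation $D_0$ for the strict transform of $D_0$.
The charts over $[e_1]$ are of two kinds.
One is smooth, with coordinates $t$ and $s_i/t^3$.
The others are given by the equation $s_j\cdot(t^3/s_j)=t^3$, with the free coordinates $s_i/s_j$.
So $A_2$ is a normal projective variety with commuting actions of $G$ and $\GL_n(\ZZ)$.
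Put
\[
Y=A_2/G .
\]

\begin{lemma}\label{lem:fixed}
The group $G$ fixes every point of $A_2$ over the origin of $A$.
\end{lemma}

\begin{proof}
The exceptional divisor of $A_1$ has homogeneous coordinates $(t_1:\dots:t_n)$.
The divisor $D_{e_1}$ has homogeneous coordinates $(t_1^4:t_2:\dots:t_n)$.
Since $u^4=u$, in both cases the map \eqref{eq:G} multiplies all coordinates by $u$.
\end{proof}

\subsection{Slopes as coordinates}
For $2\leqslant i\leqslant n$ put
\[
M_i=\frac{y_i+y_1}{x_i+x_1},\qquad z_i=\frac1{1+tM_i},
\qquad\text{so that}\qquad tM_i=1+\frac1{z_i}.
\]
Consider the subfield
\[
F=k(x_1,y_1,M_2,\dots,M_n)=k(x_1,y_1,z_2,\dots,z_n)\subset k(A).
\]
It is the function field of $E\times\Aff^{n-1}$, where $z_2,\dots,z_n$ are the coordinates on the second factor.
Let $Z_0$ be the blow-up of $E\times\Aff^{n-1}$ in the ideal $(t^3,z_2,\dots,z_n)$ cosupported at $(O,0)$.

Call a closed point $p\in A_2$ over the origin \emph{normalised} if its image in $A_1$ is either $[e_1]$ or a point of the first chart that is not $\FF_2$-rational.
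Every closed point over the origin can be moved to a normalised one by $\GL_n(\ZZ)$.

\begin{lemma}\label{lem:etale}
The map $A_2\dashrightarrow Z_0$ is defined and \'etale at every normalised point.
\end{lemma}

\begin{proof}
Let $t_i''$ be the value of the local parameter at $-P_1-P_i$, and put $s_i''=t_i''/t$.
We have $t_i''\equiv t_1+t_i$ modulo the square of the maximal ideal of the origin.
So in the first chart $s_i''$ is regular along $D_0$ and restricts to $1+s_i$ on $D_0$.
By Lemma~\ref{lem:slope},
\[
z_i=\frac{s_is_i''}{\epsilon_i(s_i+s_i'')+(\epsilon_i+1)s_is_i''},
\]
where $\epsilon_i=1$ on $D_0$.
The denominator equals $1$ on $D_0$.
Thus $z_i$ is regular at every point of $D_0$ in the first chart, and
\[
z_i|_{D_0}=s_i^2+s_i .
\]
The derivative of $s_i^2+s_i$ is $1$.
Hence $A_1\dashrightarrow E\times\Aff^{n-1}$ is \'etale at all these points.

At a point that is not $\FF_2$-rational some $z_i$ is nonzero, and neither blow-up changes anything.
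At $[e_1]$ the function $z_i$ is $s_i$ times a unit, so $J_{e_1}=(t^3,z_2,\dots,z_n)$.
Blowing up commutes with \'etale base change, and the lemma follows.
\end{proof}

The point of passing to $F$ is that its invariants are easy to write down.
The map \eqref{eq:G} sends $x_1$ to $ux_1+a$ and $M_i$ to $u^2M_i+a^2$.
In particular $F$ is $G$-stable.
Put
\[
\theta=x_1^4+x_1,\qquad m_i=M_i+x_1^2\qquad(2\leqslant i\leqslant n),
\]
and
\[
\alpha=m_2,\qquad \beta=m_2^2+\theta=M_2^2+x_1,\qquad N_i=m_i+m_2=M_i+M_2\qquad(3\leqslant i\leqslant n).
\]

\begin{lemma}\label{lem:invariants}
The map \eqref{eq:G} multiplies $\theta$ and $\beta$ by $u$, and it multiplies $m_i$, $\alpha$ and $N_i$ by $u^2$.
Moreover
\[
F^G=k\Bigl(\frac1{\theta^{3}},\frac{m_2}{\theta^2},\dots,\frac{m_n}{\theta^2}\Bigr)
   =k\Bigl(\frac{\alpha}{\beta^2},\frac{\beta}{\alpha^2},\frac{N_3}{\alpha},\dots,\frac{N_n}{\alpha}\Bigr).
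\]
\end{lemma}

\begin{proof}
The first claim follows from $u^3=1$ and $a^4=a$.
The function $\theta$ has degree $8$ on $E$, so $k(E)^Q=k(\theta)$.
Since $F=k(E)(m_2,\dots,m_n)$, we get
\[
F^Q=k(\theta,m_2,\dots,m_n)=k(\alpha,\beta,N_3,\dots,N_n).
\]
The group $G/Q=\mu_3$ acts diagonally on both sets of generators.
In each case the listed monomials form a basis of the lattice of invariant monomials.
\end{proof}

\subsection{The singularities of the quotient}

\begin{proposition}\label{prop:local}
The completed local ring of $Y$ at a closed point over the origin is isomorphic to a completed local ring of $\Aff^1\times V_{n-1,2}$ or of $V_{n,2}$.
\end{proposition}

\begin{proof}
Let $p\in A_2$ be a normalised point and put $R=\OO_{A_2,p}$.
By Lemmas~\ref{lem:fixed} and~\ref{lem:etale} it is enough to find a suitable algebra $S$ for Lemma~\ref{lem:criterion}.
The ideal $(t^3,z_2,\dots,z_n)R$ is principal, so it is generated by one of the listed elements.
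There are two cases.

\smallskip
\emph{Case I: the ideal is not generated by $t^3$.}
After permuting the factors $2,\dots,n$ we may assume that it is generated by $z_2$.
Then the functions $z_i/z_2$ are regular at $p$, and $\kappa=t^3/z_2$ is regular and vanishes at $p$.
By Lemma~\ref{lem:etale} the functions
\begin{equation}\label{eq:gens}
t,\qquad \kappa,\qquad z_2,\qquad z_i/z_2\quad(3\leqslant i\leqslant n),
\end{equation}
minus their values at $p$, generate the maximal ideal of $R$.

From $tM_i=1+1/z_i$ we compute
\begin{align*}
e_\alpha&:=t^4\alpha=(t^2x_1)^2+t^3+\kappa,\\
e_\beta&:=(tz_2)^2\beta=1+z_2^2(1+t^2x_1),\\
\rho_i&:=tz_2N_i=1+z_2/z_i .
\end{align*}
The functions $e_\alpha$ and $e_\beta$ are units of $R$, and both equal $1$ on the locus $t=\kappa=0$.
Since $z_i/z_2\in R$, we can choose signs $\sigma_i=\pm1$ with $\rho_i^{\sigma_i}\in R$.

In a purely inseparable extension of $F$ consider the elements
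\[
c=\frac{\alpha}{\beta^2},\qquad w_2=\frac{\sqrt\beta}{\alpha},\qquad
w_i=\Bigl(\frac{N_i}{\sqrt\beta}\Bigr)^{\sigma_i}\quad(3\leqslant i\leqslant n).
\]
Let $S$ be the algebra generated by $c$ and all products $w_iw_j$ with $2\leqslant i,j\leqslant n$.
We have $w_2^2=\beta/\alpha^2$, and $w_2w_i$ is either $N_i/\alpha$ or $w_2^2\,\alpha/N_i$.
By Lemma~\ref{lem:invariants} the fraction field of $S$ is $F^G$.
In particular the $n$ elements $c,w_2,\dots,w_n$ are algebraically independent, and
\[
\Spec S\cong\Aff^1\times V_{n-1,2}.
\]
Furthermore,
\begin{equation}\label{eq:caseI}
c=z_2^4\,\frac{e_\alpha}{e_\beta^2},\qquad
w_2^2=\kappa^2\,\frac{e_\beta}{e_\alpha^2},\qquad
w_i^2=\Bigl(\frac{\rho_i^2}{e_\beta}\Bigr)^{\sigma_i}.
\end{equation}
All these functions lie in $R$.
So each $w_iw_j$ is an element of $k(A)$ whose square lies in the normal ring $R$.
Therefore $S\subset R$.

It remains to examine the reduced fibre through $p$, in a neighbourhood of $p$.
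By \eqref{eq:caseI} we have $\kappa=0$ on it.
Then $t=0$, because $t^3=\kappa z_2$, and so $e_\alpha=e_\beta=1$.
By \eqref{eq:caseI} again, $z_2$ and all the $\rho_i^{\sigma_i}$ are constant on the fibre.
Thus all the functions \eqref{eq:gens} are constant on it, and $p$ is isolated.

\smallskip
\emph{Case II: the ideal is generated by $t^3$.}
Now $t$ and the functions $r_i=z_i/t^3$ are \'etale coordinates at $p$.
The function $e_\theta:=t^8\theta$ is a unit equal to $1$ on $t=0$, and
\[
\rho_i:=t^4m_i=(t^2x_1)^2+t^3+1/r_i .
\]
Choose signs $\sigma_i=\pm1$ with $\rho_i^{\sigma_i}\in R$, and put
\[
w_1=\frac1{(\sqrt\theta)^{3}},\qquad w_i=\Bigl(\frac{m_i}{\sqrt\theta}\Bigr)^{\sigma_i}\quad(2\leqslant i\leqslant n).
\]
Let $S$ be generated by all products $w_iw_j$ with $1\leqslant i,j\leqslant n$.
We have $w_1^2=\theta^{-3}$, and $w_1w_i$ is either $m_i/\theta^2$ or $w_1^2\,\theta^2/m_i$.
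So the fraction field of $S$ is $F^G$, and $\Spec S\cong V_{n,2}$.
Since
\[
w_1^2=\frac{t^{24}}{e_\theta^3},\qquad w_i^2=\Bigl(\frac{\rho_i^2}{e_\theta}\Bigr)^{\sigma_i},
\]
we get $S\subset R$ as before.
On the reduced fibre through $p$ we have $t=0$, so $e_\theta=1$ and $\rho_i=1+1/r_i$.
Hence all the $r_i$ are constant on it, and $p$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Away from the origin the nontrivial stabilisers have order $3$ and act on the tangent space by scalars.
These actions are tame, so they can be linearised formally.
The corresponding singular points of $Y$ are formally isomorphic to the vertex of $V_{n,3}$.
Together with Proposition~\ref{prop:local} this shows that $Y$ is everywhere formally isomorphic to one of
\begin{equation}\label{eq:models}
\Aff^1\times V_{n-1,2},\qquad V_{n,2},\qquad V_{n,3}.
\end{equation}

Let $X_n$ be the blow-up of $Y$ along its reduced singular locus.
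The reduced singular locus and its blow-up commute with completion.
So $X_n$ is smooth by Section~\ref{sec:cones}.
It is projective, and every step of the construction is equivariant for $\GL_n(\ZZ)$.
\end{proof}

\section{When $n\geqslant 9$. Obstruction from pluricanonical forms}\label{sec:forms}

The map \eqref{eq:G} multiplies the form $\omega=dx_1\wedge\dots\wedge dx_n$ by $u^n$.
So $\omega^{\otimes3}$ descends to a rational tricanonical form on $Y$.
Let $\overline D_0$ and $\overline D_v$ be the images of $D_0$ and $D_v$ in $Y$, with their reduced structures.

\begin{lemma}\label{lem:divisor}
On $Y$ we have
\[
\divi(\omega^{\otimes3})=(n-9)\,\overline D_0+(n-6)\sum_{v}\overline D_v .
\]
\end{lemma}

\begin{proof}
The map $A\to A/G$ is \'etale in codimension one, so only the divisors over the origin can occur.
The group $\GL_n(\ZZ)$ preserves $\omega$.
It is therefore enough to consider $D_0$ and $D_{e_1}$.

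Since $dy=x^2dx$ on $E$, we have
\[
dM_i\equiv\delta_i\,dx_i\pmod{dx_1},\qquad \delta_i=\frac{x_i^2+M_i}{x_i+x_1}.
\]
Moreover $d\theta=d\beta=dx_1$ and $dm_i=dM_i$.
Consider the $G$-invariant forms
\[
\Omega_{\mathrm I}=\frac{d\alpha}{\alpha}\wedge\frac{d\beta}{\beta}\wedge\frac{dN_3}{N_3}\wedge\dots\wedge\frac{dN_n}{N_n},
\qquad
\Omega_{\mathrm{II}}=\frac{d\theta}{\theta}\wedge\frac{dm_2}{m_2}\wedge\dots\wedge\frac{dm_n}{m_n}.
\]
Then $\omega=h_{\mathrm I}\,\Omega_{\mathrm I}=h_{\mathrm{II}}\,\Omega_{\mathrm{II}}$, where
\[
h_{\mathrm I}=\frac{\alpha\beta N_3\cdots N_n}{\delta_2\cdots\delta_n},\qquad
h_{\mathrm{II}}=\frac{\theta\, m_2\cdots m_n}{\delta_2\cdots\delta_n}.
\]

A general point of $D_0$ falls under Case I of Proposition~\ref{prop:local}, with all $\sigma_i=1$.
The functions $c$ and $w_3w_i$ ($2\leqslant i\leqslant n$) are \'etale coordinates on $Y$ at its image.
Among them $\varpi=w_3w_2=N_3/\alpha$ is a local equation of $\overline D_0$, and the others are units.
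These coordinates form a basis of a sublattice of index $3$ in the lattice of monomials in $\alpha,\beta,N_i$.
As $3$ is invertible in $k$, the form $\Omega_{\mathrm I}$ has a simple pole along $\overline D_0$.

In the same way, Case II shows that $\varpi=w_2w_1=m_2/\theta^2$ is a uniformiser of $\overline D_{e_1}$, and that $\Omega_{\mathrm{II}}$ has a simple pole along this divisor.

The relevant orders of vanishing on $A_2$ are as follows, with $i\geqslant2$ (and $i\geqslant 3$ for $N_i$).
In the last column $h=h_{\mathrm I}$ for $D_0$ and $h=h_{\mathrm{II}}$ for $D_{e_1}$.
\[
\begin{array}{c|ccccccccc|cc}
 & t & x_1 & x_i+x_1 & M_i & \delta_i & m_i & \beta & N_i & \theta & \varpi & h\\ \hline
D_0     & 1 & -2 & -2 & -1 & -2 & -4 & -2 & -1 & -8 & 3  & n-6\\
D_{e_1} & 1 & -2 & -8 & -4 & -8 & -4 & -8 & -4 & -8 & 12 & 4n-12
\end{array}
\]
So the invariant function $h^3$ has order $n-6$ along $\overline D_0$ and order $n-3$ along $\overline D_{e_1}$.
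The cube of the logarithmic form contributes $-3$ in each case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The case $n\leqslant8$ is Proposition~\ref{prop:rational}.

Let $n\geqslant9$.
By Lemma~\ref{lem:divisor} the divisor of $\omega^{\otimes3}$ on $Y$ is effective.
The discrepancies of the singularities \eqref{eq:models} are
\[
\frac{n-1}2-1,\qquad \frac n2-1,\qquad \frac n3-1,
\]
and all of them are positive.
Hence $\omega^{\otimes3}$ is a nonzero regular tricanonical form on $X_n$, and $X_n$ is not rational.

The map $A\dashrightarrow X_n$ is separable and dominant, so pluricanonical forms on $X_n$ pull back injectively to $A$.
All plurigenera of $X_n$ are therefore at most $1$, and its Kodaira dimension is $0$.
\end{proof}

\section{Primitive automorphisms from units}\label{sec:dynamics}

For $\gamma\in\GL_n(\ZZ)$ let $f_\gamma$ be the corresponding automorphism of $X_n$.
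The use of Pisot units is taken from \cite{OT15} and \cite{Og19}, where primitivity is deduced from the product formula for dynamical degrees.
We give a direct argument that allows inseparable fibrations.

An integral linear form $\ell$ in $n$ variables defines a homomorphism $\ell\colon A\to E$.
Let $\vartheta(\ell)\in N^1(A)$ be the class of $\ell^*\OO_E(O)$.
By the theorem of the cube $\vartheta$ is quadratic in $\ell$.
So it extends to a linear map $\Sym^2(\RR^n)\to N^1(A)$, and $\vartheta(\ell)$ is defined for all real forms $\ell$.
We have
\[
\gamma^*\vartheta(\ell)=\vartheta(\ell\circ\gamma).
\]

Each class $\vartheta(\ell)$ is nef, being a limit of nef classes.
The sum of these classes over the coordinate forms is ample.
If $\ell_1,\dots,\ell_n$ is any basis of real forms, then $\sum\ell_i^2$ minus a small multiple of the standard sum of squares is again a sum of squares.
It follows that $\sum\vartheta(\ell_i)$ is ample.

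\begin{lemma}\label{lem:primitive}
Let $\gamma\in\GL_n(\ZZ)$ be diagonalisable over $\RR$, with eigenvalues $\lambda_1,\dots,\lambda_n$.
Assume that
\begin{equation}\label{eq:nonres}
\prod_{i\in I}|\lambda_i|\neq1\qquad\text{for every proper nonempty subset } I\subset\{1,\dots,n\}.
\end{equation}
Then every nonzero power of $f_\gamma$ is primitive and of positive entropy.
\end{lemma}

\begin{proof}
The hypothesis is inherited by nonzero powers, so we only treat $f_\gamma$.
Choose a basis $\ell_1,\dots,\ell_n$ of eigenforms and put $\vartheta_i=\vartheta(\ell_i)$.
Then $\gamma^*\vartheta_i=\lambda_i^2\vartheta_i$.
The class $\vartheta_i$ is nonzero, since it has positive degree on one of the coordinate curves.

Every integral form induces a morphism $A/G\to E/G$, so the classes $\vartheta_i$ come from $N^1(A/G)$.
This space embeds equivariantly both in $N^1(A)$ and in $N^1(X_n)$.
Hence every $\lambda_i^2$ is an eigenvalue of $f_\gamma^*$.
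Their product is $1$ and none of them equals $1$, so $f_\gamma$ has positive entropy.

Suppose that $f_\gamma$ is imprimitive, with base $B$.
Let $L$ be the algebraic closure of $k(B)$ in $k(A)$.
Then $\gamma^*L\subset L$.
Both fields are algebraically closed in $k(A)$ and have the same transcendence degree, so $\gamma^*L=L$.

Let $Z\subset A_L$ be the closure of the tautological $k(A)$-point.
It is an integral projective $L$-scheme of dimension $d=n-\dim B$, where $0<d<n$.
The automorphism of $A_L$ induced by $\gamma$ on $A$ and by $\gamma^*$ on $L$ preserves $Z$.
Therefore the symmetric multilinear form
\[
(H_1,\dots,H_d)\longmapsto(H_1\cdots H_d\cdot Z)
\]
on $N^1(A)$, computed over $L$, is invariant under $\gamma^*$.

This form vanishes whenever two of its arguments are equal to the same class $\vartheta(\ell)$.
For integral $\ell$ this holds because the class is pulled back from a curve.
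The condition is polynomial in $\ell$, so it holds for real $\ell$ too.
Since $\sum\vartheta_i$ is ample, we get
\[
0<\Bigl(\sum_i\vartheta_i\Bigr)^d\cdot Z=d!\sum_{|I|=d}\Bigl(\prod_{i\in I}\vartheta_i\Bigr)\cdot Z .
\]
Choose $I$ for which the corresponding term is nonzero.
The invariance of this term gives $\prod_{i\in I}\lambda_i^2=1$, which contradicts \eqref{eq:nonres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
Let $\mathbb K$ be a totally real number field of degree $n$.
A choice of an integral basis embeds its group of units in $\GL_n(\ZZ)$.
Each unit becomes a diagonalisable matrix whose eigenvalues are the conjugates of the unit.

By Dirichlet's theorem the logarithms of units form a full lattice in the hyperplane of trace zero.
So there is a unit with $|\lambda_1|>1$ and $|\lambda_i|<1$ for $i>1$.
The product in \eqref{eq:nonres} is then less than $1$ if $1\notin I$ and greater than $1$ if $1\in I$.
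The first statement follows from Lemma~\ref{lem:primitive} and Theorem~\ref{thm:rational}.

Now let $n=7$.
We claim that every unit other than $\pm1$ satisfies \eqref{eq:nonres}.
The vectors $(a_i)\in\ZZ^7$ with $\prod\lambda_i^{a_i}=\pm1$ span a Galois-stable subspace of $\QQ^7$, and this subspace contains $(1,\dots,1)$.
The Galois group is transitive of degree $7$, so it contains a $7$-cycle.
Hence it acts irreducibly on $\QQ^7/\QQ(1,\dots,1)$.
If \eqref{eq:nonres} fails, the subspace must therefore be all of $\QQ^7$, and the unit is $\pm1$.
This proves the claim.

The squares of units form a group $\ZZ^6$.
By Lemma~\ref{lem:primitive} all its nontrivial elements act on $X_7$ as primitive automorphisms of positive entropy.
In particular the action is faithful.
\end{proof}

\begin{example}
The polynomial
\[
\chi(T)=T(T^2-4)(T^2-16)(T^2-36)+1
\]
has alternating signs at $-7,-5,\dots,7$, so all its roots are real.
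It is also irreducible.
Indeed, two complementary integral factors of degree less than $7$ would take the same value $\pm1$ at each of $0,\pm2,\pm4,\pm6$.
They would then be equal, which is impossible in odd degree.
Thus the companion matrix of $\chi$ defines a primitive automorphism of positive entropy on the smooth projective rational sevenfold $X_7$.
\end{example}

\end{document}
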